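# Global solutions and stable steady states of the Boltzmann equation with Cercignani–Lampis walls far from equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cutoff Boltzmann equation with hard potentials in a bounded C¹ domain of ℝ³, with Cercignani–Lampis or diffuse walls. First, we allow arbitrarily large variations of the wall temperature and arbitrary tangential wall velocity. Every Gaussian-bounded datum of sufficiently small mass m generates a global solution. This solution converges to a steady state determined by m, at an exponential rate of the optimal order m. Second, for arbitrary mass and nearly isothermal walls, we prove global well-posedness and exponential stability for all accommodation coefficients. This settles a problem left open by H. Chen. Both results allow data of large amplitude.

## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^3$ be a bounded connected open set with $C^1$ boundary, outward normal $n$ and diameter $D$. We consider

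$$\partial_tF+v\cdot\nabla_xF=Q(F,F):=Q^+(F,F)-\nu(F)F,\qquad F(0)=F_0\ge0, \tag{1}$$

where

$$Q^+(f,g)=\iint_{\mathbb R^3\times\mathbb S^2} B\,f(v')g(v_*')\,d\sigma\, dv_*,\qquad \nu(f)=\iint_{\mathbb R^3\times\mathbb S^2} B\,f(v_*)\,d\sigma\, dv_*,$$

and $v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$. We take $B=|v-v_*|^\gamma\, b\big(\sigma\cdot\frac{v-v_*}{|v-v_*|}\big)$, with $0\le\gamma\le1$ and $b$ even and bounded between positive constants. Hard spheres are included, and $Q^+$ is symmetric.

For $x\in\partial\Omega$ and $n\cdot v\le0$, the incoming trace is

$$F_-(t,x,v)=\mathcal RF:=\int_{n\cdot u>0}r(x,v,u)F(t,x,u)\,(n\cdot u)\,du. \tag{2}$$

The Cercignani–Lampis kernel [4] of a wall at rest with temperature $\Theta$ is

$$\frac{\exp\Big(-\frac1{2\Theta}\Big[\frac{v_\perp^2+(1-r_\perp)u_\perp^2}{r_\perp}+\frac{|v_\parallel-(1-r_\parallel)u_\parallel|^2}{r_\parallel(2-r_\parallel)}\Big]\Big)}{2\pi\Theta^2\,r_\perp r_\parallel(2-r_\parallel)}\;I_0\Big(\frac{\sqrt{1-r_\perp}\,v_\perp u_\perp}{\Theta r_\perp}\Big). \tag{3}$$

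Here $\perp$ and $\parallel$ denote normal and tangential components, and $I_0(z)=\pi^{-1}\int_0^\pi e^{z\cos\phi}d\phi$. If the wall slides with tangential velocity $U$, then $r$ is (3) evaluated at $(v-U,u-U)$. Diffuse reflection is the case $r_\perp=r_\parallel=1$.

Throughout, $\Theta,U,r_\perp,r_\parallel$ are bounded Borel functions on $\partial\Omega$, and for some $r_*>0$,

$$\inf\Theta>0,\qquad U\cdot n=0,\qquad r_*\le r_\perp\le1,\qquad r_\parallel(2-r_\parallel)\ge r_*. \tag{4}$$

### 1.2 Previous results

*Walls near equilibrium.* Guo [13] proved exponential stability of the Maxwellian for isothermal diffuse walls. Esposito, Guo, Kim and Marra [10] constructed stable steady states when the temperature variation is small. Large-amplitude data were treated in [8, 9]. Recent extensions cover Maxwell walls at small Knudsen number (Medina [18]) and non-isothermal Couette flow (Chang and Zhong [5]). At large Knudsen number, Kuo, Liu and Tsai [16] and Kuo [15] proved exponential stability in spherical domains. All these nonlinear stability theorems require a small temperature variation.

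*Walls far from equilibrium.* Bernou proved convergence to a steady state without this restriction for free transport [2] and for linear collision operators [3]. For the nonlinear equation there are existence results for stationary problems: at large Knudsen number (Maslova [17]), with truncated kernels [14], and in a slab [1]. I know of no earlier global well-posedness or stability theorem for (1)–(2) with arbitrary temperature variation, even for diffuse walls.

*Cercignani–Lampis walls.* Chen [6] proved local well-posedness under a lower bound on $\min\Theta/\max\Theta$. Chen, Kim and Li [7] did the same for the Vlasov–Poisson–Boltzmann system. Global solutions were obtained in [6] only when $|1-r_\perp|$, $|1-r_\parallel|$ and the temperature variation are all small. The case of general accommodation coefficients is left open in [6, Remark 2], even at constant temperature.

### 1.3 Results

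Put

$$w(v)=\langle v\rangle^4e^{\theta|v|^2},\qquad \|f\|=\sup_{x,v}w|f|,\qquad X=\{f:\|f\|<\infty\}.$$

Solutions of (1)–(2) are nonnegative mild solutions (Section 3) that are bounded in $X$ on bounded time intervals. The *mass* of $f$ is $\iint f\,dx\,dv$. We write $G$ for the unit-mass steady state of collisionless transport, constructed in Section 5.

**Theorem 1 (arbitrary walls, small mass).** *Assume (4) and $0<\theta<1/(2\sup\Theta)$. There are $m_0,c,C>0$ and, for each $m\in(0,m_0]$, a steady state $F_m\ge0$ of mass $m$ with $\|F_m\|\le Cm$, with the following properties.*

*(a) For every $A>0$ there are $m_A\in(0,m_0]$ and $C_A$ such that every $F_0\ge0$ with $\|F_0\|\le A$ and mass $m\in(0,m_A]$ generates a unique global solution, and*
$$\|F(t)-F_m\|\le C_A\,e^{-cmt}\|F_0-F_m\|.$$

*(b) $w|F_m-mG|\le Cm^2(1+|v|^{-1})$.*

*(c) The order of the rate is optimal. For every $t$, the supremum of $\|F(t)-F_m\|/\|F_0-F_m\|$ over data $F_0\ne F_m$ of mass $m$ with $\|F_0\|\le Cm$ is at least $e^{-Cmt}$.*

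The mass plays the role of the inverse Knudsen number. By (a), if $m\le m_A$, there is no steady state of mass $m$ and norm at most $A$ other than $F_m$. Taking $A=1$ gives global existence for all sufficiently small nonnegative data in $X$.

These steady states need not be close to Maxwellians. For a diffuse wall at rest, $G(x,v)$ is proportional to $\Theta(y)^{-2}e^{-|v|^2/2\Theta(y)}$, where $y$ is the wall point from which the particle $(x,v)$ comes.

**Theorem 2 (arbitrary mass and accommodation).** *Fix $r_\perp,r_\parallel$ as in (4), and fix $m>0$, $\Theta_0>0$ and $\frac1{4\Theta_0}\le\theta<\frac1{2\Theta_0}$. Let $\mu=|\Omega|^{-1}(2\pi\Theta_0)^{-3/2}e^{-|v|^2/2\Theta_0}$. There are $\delta_0,c,C>0$ such that the following holds whenever*
$$\delta:=\sup_{\partial\Omega}\big(|\Theta-\Theta_0|+|U|\big)\le\delta_0 .$$
*There is a steady state $F_m\ge0$ of mass $m$ with $\|F_m-m\mu\|\le C\delta$. For every $A$ there are $\varepsilon_A,C_A>0$ such that every $F_0\ge0$ of mass $m$ with $\|F_0\|\le A$ and $\|F_0-F_m\|_{L^1}\le\varepsilon_A$ generates a unique global solution, and*
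$$\|F(t)-F_m\|\le C_A\,e^{-ct}\|F_0-F_m\|.$$

Large mass together with large temperature variation is not treated. The constants in Theorem 2 come from a compactness argument.

### 1.4 Method

The starting point is the key idea of Chen, Kim and Li [7], also used in [6]. Integrating a Gaussian against (3) moves its temperature a fixed fraction of the way towards the wall temperature. Those papers iterate this fact over many reflections, losing a constant each time.

We use it once, pointwise, to dominate the kernel by a rank-one kernel with a strict gain of Gaussian weight (Lemma 3). This removes the restriction on $\min\Theta/\max\Theta$ and gives an $L^1$–$L^\infty$ estimate that is uniform in time (Lemma 7).

For Theorem 1 there is no Maxwellian to linearize around. Instead, the wall mixes all particles except the slow ones. In a norm that discounts slow particles, this gives integrable algebraic decay, which survives weak collisions (Proposition 10). The collision frequency of $mG$ then damps the slow particles.

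The $L^1$–$L^\infty$ estimate and the compactness argument follow Guo's strategy [13]. The use of a Doeblin bound follows [2, 11], and the treatment of large amplitudes is inspired by [8, 9].

## 2. The wall and the collision operator

**Lemma 3.** *Assume (4) and $0<\theta<1/(2\sup\Theta)$. Then:*

- **(W1)** $\int_{n\cdot v<0}r(x,v,u)|n\cdot v|\,dv=1$.
- **(W2)** $r(x,v,u)\le Ce^{\theta_1|u|^2-\theta_2|v|^2}$ *for some* $0<\theta_1<\theta<\theta_2$.
- **(W3)** $\inf\{r(x,v,u):x\in\partial\Omega,\ |u|,|v|\le N\}>0$ *for every* $N$.

*Proof.* (W1) is the classical normalization, proved in the appendix of [7]. (W3) follows from (4) and $I_0\ge1$.

For (W2), choose $\Theta_1>1/(2\theta)$ so close to $1/(2\theta)$ that
$$\Theta_2:=(1-r_*)\Theta_1+r_*\sup\Theta<1/(2\theta).$$
If $1-a^2\ge r_*$, then $a^2\Theta_1+(1-a^2)\Theta\le\Theta_2$. The Cauchy–Schwarz inequality applied to $|p|\le|p-aq|+|a||q|$ therefore gives
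$$\frac{|p-aq|^2}{(1-a^2)\Theta}\ge\frac{|p|^2}{\Theta_2}-\frac{|q|^2}{\Theta_1}.$$
Use $I_0(z)\le e^{|z|}$ in (3), and apply this inequality with $(p,q,a)=(v_\parallel,u_\parallel,1-r_\parallel)$ and with $(p,q,a)=(|v_\perp|,|u_\perp|,\sqrt{1-r_\perp})$. We get
$$r\le C\exp\Big(\frac{|u-U|^2}{2\Theta_1}-\frac{|v-U|^2}{2\Theta_2}\Big).$$
Since $U$ is bounded, (W2) holds whenever $\frac1{2\Theta_1}<\theta_1<\theta<\theta_2<\frac1{2\Theta_2}$. ∎

The proof of Theorem 1 uses only (W1)–(W3), so it applies to every Borel scattering kernel with these properties.

We use the norms
$$\|f\|_\alpha=\sup w_\alpha|f|,\qquad w_\alpha=\min(1,|v|)^\alpha w,\qquad \alpha\in\{0,\tfrac15,\tfrac75\}.$$
We write $[f]=\|f\|_{7/5}$. Thus $[f]\le\|f\|_{1/5}\le\|f\|$, and $\|f\|_{L^1}\le C[f]$.

**Lemma 4.** *For functions of $v$,*
$$|\nu(f)|\le C\langle v\rangle[f],\qquad w|Q^+(f,g)|\le C\langle v\rangle^{-1}[f][g]. \tag{5}$$
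*This remains true with $\langle v\rangle^3$ in place of $\langle v\rangle^4$ in the weight. Moreover, for every $\eta>0$,*
$$\frac{|\nu(f)|}{\langle v\rangle}+\frac{w|Q^+(f,g)|}{\|g\|}\le\eta\|f\|+C_\eta\int|f|\,dv. \tag{6}$$

*Proof.* The bounds on $\nu$ follow from $|\nu(f)|\le C\langle v\rangle\int\langle u\rangle|f|\,du$.

For (5), bound $|f|$ and $|g|$ by multiples of $w_{7/5}^{-1}$. By symmetry, restrict the integral to $|v'|\le|v'_*|$. Then $|v_*'|\ge R:=|v-v_*|/2$ and $|v|^2\le2|v_*'|^2$. Conservation of energy gives
$$\frac{w(v)}{w_{7/5}(v')w_{7/5}(v_*')}\le Ce^{-\theta|v_*|^2}\min(1,R)^{-7/5}\psi(|v'|),\qquad \psi(\ell)=\min(1,\ell)^{-7/5}\langle\ell\rangle^{-3}.$$
As $\sigma$ varies, $v'$ runs over a sphere of radius $R$. The part of this sphere inside a ball of radius $\ell$ has area at most $4\pi\ell^2$. Since $\psi$ is decreasing,
$$\int\psi(|v'|)\,d\sigma\le CR^{-2}\int_0^R\psi(\ell)\,\ell\,d\ell\le C\min(R^{-7/5},R^{-2}).$$
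Hence
$$w|Q^+(f,g)|\le C[f][g]\int e^{-\theta|v_*|^2}\big(R^{-14/5}\mathbf 1_{R<1}+R^{-1}\mathbf 1_{R\ge1}\big)dv_*\le C\langle v\rangle^{-1}[f][g].$$

For large $|v|$, (6) follows from (5). For $|v|\le N$, use Carleman's representation [19]:
$$Q^+(f,g)(v)=4\int\frac{f(v')}{|v-v'|}\int_{v+(v-v')^\perp}\frac{B\,g(v_*')}{|v'-v_*'|}\,dS(v_*')\,dv'.$$
On this plane $B/|v'-v_*'|\le C|v-v_*'|^{\gamma-1}$, so the inner integral is at most $C\|g\|$ in absolute value. Splitting the outer integral at a small value of $|v-v'|$ gives (6). ∎

## 3. Linear transport and local existence

We work with Borel functions, and true suprema, on
$$P=\big(\Omega\times(\mathbb R^3\setminus\{0\})\big)\cup\{(x,v):x\in\partial\Omega,\ n\cdot v>0\}.$$
On $P$, put $\tau=\inf\{s>0:x-sv\notin\Omega\}$ and $y=x-\tau v$. Then $n(y)\cdot v\le0$ and $|v|\tau\le D$.

For $0\le\lambda(t,x,v)\le C\langle v\rangle$, consider
$$\partial_tf+v\cdot\nabla_xf+\lambda f=g,\qquad f_-=\mathcal Rf+h,\qquad f(0)=f_0. \tag{7}$$
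A *mild solution* satisfies, on $P$,
$$f(t,x,v)=\mathbf 1_{\tau>t}E(0)f_0(x-tv,v)+\mathbf 1_{\tau\le t}E(t-\tau)f_-(t-\tau,y,v)+\int_{(t-\tau)_+}^tE(s)\,g(s,x-(t-s)v,v)\,ds, \tag{8}$$
where $E(s)=\exp\big(-\int_s^t\lambda(s',x-(t-s')v,v)\,ds'\big)\le1$. We call these the *initial*, *wall* and *source* terms. Mild solutions of (1)–(2) correspond to $\lambda=\nu(F)$, $g=Q^+(F,F)$ and $h=0$.

We record four elementary facts.

First, since $|v|\tau\le D$, every $\psi\ge0$ satisfies
$$\int_{(t-\tau)_+}^t\langle v\rangle\psi(s)\,ds\le\int_0^t\psi+D\sup_{[0,t]}\psi. \tag{9}$$

Second, integration along characteristics gives Green's formula. If $h=0$, it shows, by (W1), that the mass changes at the rate $\iint(g-\lambda f)$, and that
$$\|f(t)\|_{L^1}\le\|f_0\|_{L^1}+\int_0^t\|g\|_{L^1}\,ds. \tag{10}$$

Third, define the weighted flux
$$J(t,x)=\int_{n\cdot u>0}|f(t,x,u)|\,e^{\theta_1|u|^2}(n\cdot u)\,du,\qquad j(t)=\sup_{x\in\partial\Omega}J(t,x).$$
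The function $\chi(u)=\langle u\rangle e^{\theta_1|u|^2}/w_{7/5}(u)$ is integrable. So (W2) gives
$$|\mathcal Rf|\le CJe^{-\theta_2|v|^2},\qquad w|\mathcal Rf|\le Cj(t)\le C[f(t)]. \tag{11}$$

Fourth, short flights are rare:
$$\lim_{\delta\to0}\ \sup_{x\in\partial\Omega}\int_{n\cdot u>0,\ \tau(x,u)<\delta}\chi\,du=0. \tag{12}$$
Indeed, a compact $C^1$ boundary satisfies $|n(x)\cdot(x-y)|\le|x-y|\,\omega(|x-y|)$, with $\omega$ nondecreasing and $\omega(0+)=0$. Thus $\tau<\delta$ forces $n\cdot u\le|u|\,\omega(\delta|u|)$, and dominated convergence applies.

**Lemma 5.** *Let $\alpha\in\{0,\frac75\}$, and let $\|f_0\|_\alpha$, $\|g/\langle v\rangle\|_\alpha$ and $\|h\|$ be bounded on $[0,T]$. Then (7) has a unique mild solution with $\|f\|_\alpha$ bounded, and for $t\le T$,*
$$\sup_{[0,t]}\|f\|_\alpha\le C_T\Big(\|f_0\|_\alpha+\sup_{[0,t]}\|h\|+\min\Big\{t\sup_{[0,t]}\|g\|_\alpha,\ \sup_{[0,t]}\|g/\langle v\rangle\|_\alpha\Big\}\Big).$$
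*The constant does not depend on $\lambda$, and depends on $r$ only through (W2). Nonnegative data give $f\ge0$. Also, $|f|$ is at most the solution with $\lambda=0$ and data $|f_0|,|g|,|h|$. The same holds with $\langle v\rangle^3$ in the weight.*

*Proof.* Let $f^\sharp$ be the sum of the initial and source terms. By (9), it obeys the stated bound. The trace $\varphi=f_-$ must solve
$$\varphi=\mathcal Rf^\sharp+h+\mathcal B\varphi,$$
where $\mathcal B\varphi$ is $\mathcal R$ applied to the wall term. In the norm $\sup e^{-Lt}w|\varphi|$, (11) bounds $\mathcal B$ by $C\sup_x\int_{n\cdot u>0}e^{-L\tau}\chi\,du$. By (12), this is at most $\frac12$ for large $L$. The Neumann series converges and consists of positive operators, which gives all the claims. ∎

**Lemma 6.** *Each $0\le F_0\in X$ generates a unique solution on $[0,\min(1,c/[F_0])]$. It conserves mass, and $\|F(t)\|_\alpha\le C_1\|F_0\|_\alpha$ for $\alpha=0,\frac75$.*

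*Proof.* Put $F^0=0$, and let $F^{k+1}\ge0$ solve (7) with $\lambda=\nu(F^k)$, $g=Q^+(F^k,F^k)$, $h=0$ and datum $F_0$. For $t\le 1$, Lemma 5 and (5) give
$$\sup_{[0,t]}\|F^{k+1}\|_\alpha\le C\big(\|F_0\|_\alpha+t\sup_{[0,t]}[F^k]^2\big).$$
The stated bounds follow by induction.

The difference $d^k=F^{k+1}-F^k$ solves (7) with $\lambda=\nu(F^k)$, zero datum, and source
$$Q^+(d^{k-1},F^k+F^{k-1})-\nu(d^{k-1})F^k.$$
In the norm $[f]'=[f/\langle v\rangle]$, (5) bounds this source by $C[F_0][d^{k-1}]'$. So the iteration contracts if $c$ is small, and we pass to the limit in (8) by dominated convergence. The same difference estimate gives uniqueness. Mass is conserved because $\int Q(F,F)\,dv=0$. ∎

## 4. An L¹–L^∞ estimate, uniform in time

For a solution of (7), put
$$\varrho(t)=\sup_{x\in\Omega}\int|f|\,dv,\qquad q(t,x)=\sup_vw|g|.$$
The function $q$ is universally measurable, which suffices below.

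**Lemma 7.** *Let $h=0$ and let $q$ be bounded on bounded time intervals. Set*
$$\mathcal M(t)=\sup_{s\le t}\big([f(s)]+\sup_\Omega q(s)\big),$$
$$\mathcal N_L(t)=\frac{[f_0]}{1+t}+\sup_{(t-L)_+\le s\le t}\big(\|f(s)\|_{L^1}+\|q(s)\|_{L^1(\Omega)}\big).$$
*For every $\eta>0$ there is $L$, independent of $t$, $\lambda$ and the data, such that*
$$j(t)+\varrho(t)\le\eta\,\mathcal M(t)+L\,\mathcal N_L(t).$$

*Proof.* Insert (8) in the definitions of $J$ and $\varrho$. Let $\delta>0$ be small.

*Initial term.* It is supported in $|u|\le D/t$. It therefore contributes at most $[f_0]\int_{|u|\le D/t}\chi\le C[f_0]/(1+t)$ to both quantities.

*Source term.* Extend $q$ by zero outside $\Omega$, and change variables $u\mapsto x-su$. The contribution to both quantities is at most
$$C\int_0^t\min\big(\sup_\Omega q(t-s),\ s^{-3}\|q(t-s)\|_{L^1}\big)\,ds\le C\delta\mathcal M+C\delta^{-2}\mathcal N_{1/\delta}.$$
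Here we split the integral at $s=\delta$ and $s=1/\delta$.

*Wall term in $J$.* By (11), it is at most
$$C\int\mathbf 1_{\tau\le t}\,J(t-\tau,y)\,e^{-(\theta_2-\theta_1)|u|^2}(n\cdot u)\,du.$$
The regions $\tau<\delta$ and $\tau>1/\delta$ contribute $o(1)\mathcal M$ as $\delta\to0$. For the first this follows from (12), and in the second $|u|\le D\delta$.

In the remaining region write $u=(x-y)/\tau$, so that $du=|n(y)\cdot u|\,\tau^{-3}\,dS(y)\,d\tau$. Its contribution is at most
$$C\delta^{-3}\int_I\int_{\partial\Omega}J\,dS\,ds,\qquad I=[(t-1/\delta)_+,t].$$

We bound this integral with $\delta$ fixed and a second parameter $\delta'$. The velocities with $\tau<\delta'$ or $|u|>1/\delta'$ contribute $o(1)\mathcal M$ as $\delta'\to0$. For the others, the weight $e^{\theta_1|u|^2}$ is bounded. Cut $I$ into at most $1+(\delta\delta')^{-1}$ intervals $[s_0,s_1]$ of length less than $\delta'$. Where $\tau\ge\delta'$, the map $(s,x)\mapsto x-(s-s_0)u$ is injective into $\Omega$ for $s_0<s\le s_1$, with Jacobian $n\cdot u$. Hence
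$$\int_{s_0}^{s_1}\!\!\int_{\partial\Omega}\int_{n\cdot u>0,\ \tau\ge\delta'}|f|\,(n\cdot u)\,du\,dS\,ds\le\|f(s_0)\|_{L^1}+\int_{s_0}^{s_1}\|g\|_{L^1}\le C\mathcal N_{1/\delta}(t).$$
Choosing first $\delta$ and then $\delta'$ proves the estimate for $j$.

*Wall term in $\varrho$.* Splitting at $\tau=1/\delta$ bounds it by
$$C\delta^3\mathcal M+C\sup_{(t-1/\delta)_+\le s\le t}j(s).$$
Apply the estimate for $j$, using $(1+s)^{-1}\le(1+1/\delta)(1+t)^{-1}$ in this window. ∎

## 5. Mixing by the wall

Let $S(t)$ be the semigroup of (7) with $\lambda=g=h=0$.

**Lemma 8.** *For each $N\ge\max(2,D)$ there are $t_N,c_N>0$ such that every $f_0\ge0$ with $[f_0]<\infty$ satisfies*
$$S(t_N)f_0\ge c_N\iint_{1/N\le|u|\le N}f_0\,dx\,du\qquad\text{on }\Omega\times\{1\le|v|\le2\}.$$

*Proof.* For $x,y\in\partial\Omega$, write $x\sim y$ if the open segment between them lies in $\Omega$ and is transversal to $\partial\Omega$ at both ends. This relation is symmetric and open. By Sard's theorem for $(s,y)\mapsto(x-y)/s$, each $x$ is related to some $y$.

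*Any two boundary points are joined by a chain* (compare [11]). The chain classes are open, so they are finitely many compact unions of components of $\partial\Omega$. Suppose there are several, and take a closest pair $x,y$ in different classes. The open segment between them misses $\partial\Omega$ and is normal to it at both ends. By the Jordan–Brouwer theorem, the component of $\partial\Omega$ through $x$ divides $\mathbb R^3$ into two sides. The connected set $\Omega$ lies on one side. So does $y$, and hence so does the segment. The segment therefore enters $\Omega$ at $x$ and stays in $\Omega$. Thus $x\sim y$, a contradiction.

Let
$$\Lambda(x,y)=\mathbf 1_{x\sim y}\,|n(x)\cdot(x-y)|\,|n(y)\cdot(x-y)|,$$
and use the same letter for the integral operator on $\partial\Omega$. Its iterated kernels $\Lambda^i$ are lower semicontinuous by Fatou's lemma. Each pair $(x,y)$ has $\Lambda^i(x,y)>0$ for some $i$. By compactness, there is $\ell$ with
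$$\inf_{x,y}\sum_{i=1}^\ell\Lambda^i(x,y)>0,\qquad \inf_x\int\Lambda(x,y)\,dS(y)>0. \tag{13}$$

Let $f=S(t)f_0$, and define
$$I(t,x)=\int_{n\cdot u>0,\,|u|\le N}f\,(n\cdot u)\,du,\qquad \Phi(t,x)=\int_0^tI(s,x)\,ds.$$
Let $m'$ be the integral in the statement. The particles counted in $m'$ reach the wall by time $t_0=ND$, so $\int\Phi(t_0)\,dS\ge m'$.

By (W3), $f_-\ge cI$ for $|v|\le N$. Keep only flights of duration $s\in[1,t]$; their speed is at most $D\le N$. The change of variables $u=(x-y)/s$ gives
$$I(t)\ge c\,t^{-5}\Lambda\Phi(t-1)\qquad(t\ge1). \tag{14}$$
Integrating over $[t+1,t+2]$ gives $\Phi(t+2)\ge c(t)(1+\Lambda)\Phi(t)$, with $c(t)>0$. After $\ell$ steps, (13) yields $\Phi(t_1,x)\ge cm'$ for all $x$, where $t_1=t_0+2\ell$.

By (13) and (14), $I\ge cm'$ on $[t_1+1,t_1+1+D]\times\partial\Omega$. Since $\tau\le D$ for $|v|\ge1$, the claim follows with $t_N=t_1+1+D$. ∎

**Lemma 9.** *For $\alpha=0,\frac75$ we have $\sup_{t\ge0}\|S(t)f_0\|_\alpha\le C\|f_0\|_\alpha$. Moreover, the flux of $S(t)f_0$ satisfies $j(t)\to0$ as $t\to\infty$, uniformly over $f_0$ with zero mass and $[f_0]\le1$.*

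*Proof.* Let $f=S(t)f_0$. By (8) and (11),
$$\|f(t)\|_\alpha\le\|f_0\|_\alpha+C\sup_{[0,t]}j.$$
By Lemma 7 and (10), $\sup_{[0,t]}j\le\eta\sup_{[0,t]}[f]+C_\eta[f_0]$. Taking $\eta$ small gives $j\le C[f_0]$, which proves the first claim.

Now let $f_0$ have zero mass and $[f_0]\le1$. Suppose $\|f(t)\|_{L^1}\ge\varepsilon$. Since $[f(t)]\le C$, both the positive and the negative part of $f(t)$ have mass at least $\varepsilon/4$ in $\{1/N\le|v|\le N\}$, for some $N=N(\varepsilon)$. By Lemma 8, their images under $S(t_N)$ are both at least $c_N\varepsilon/4$ on a fixed set of positive measure. Hence
$$\|f(t+t_N)\|_{L^1}\le\|f(t)\|_{L^1}-c(\varepsilon),\qquad c(\varepsilon)>0.$$
The $L^1$ norm is nonincreasing, so it tends to zero uniformly. Lemma 7 then gives the second claim. ∎

The next result turns this qualitative convergence into an integrable rate that is stable under weak collisions.

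**Proposition 10.** *There are $\delta_*,C>0$ with the following property. Let $f$, bounded in $X$, solve (7) on $[0,t_*]$ with $h=0$, and let $f(t)$ have zero mass for all $t$. Suppose that, for a constant $\beta\ge0$,*
$$0\le\lambda\le\delta_*\langle v\rangle,\qquad\|g(t)/\langle v\rangle\|\le\delta_*[f(t)]+\beta.$$
*Then*
$$[f(t)]\le C(1+t)^{-6/5}\|f_0\|_{1/5}+C\beta.$$

*Proof.* Let $S_0(t)\varphi=\mathbf 1_{\tau>t}\,\varphi(x-tv,v)$. This function is supported in $|v|\le D/t$, so
$$[S_0(t)\varphi]\le C(1+t)^{-6/5}\|\varphi\|_{1/5}. \tag{15}$$

Let $T\ge1$. The function $(S(T)-S_0(T))f_0$ is the wall term of the free solution. If $\tau\le T/2$, it involves the flux at a time at least $T/2$. Otherwise $|v|\le2D/T$. Lemma 9 therefore gives
$$\|(S(T)-S_0(T))f_0\|_{1/5}\le\eta_T[f_0],\qquad\eta_T\to0\ \text{ as }T\to\infty. \tag{16}$$

The difference $f-S(\cdot)f_0$ solves free transport with zero datum and source $g-\lambda f$. By Lemma 5, on $[0,\min(T,t_*)]$,
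$$\sup[f-Sf_0]\le C_T(\delta_*\sup[f]+\beta).$$
If $C_T\delta_*\le\frac12$, it follows that
$$\sup[f]\le C[f_0]+C_T\beta,\qquad\sup[f-Sf_0]\le C_T(\delta_*[f_0]+\beta). \tag{17}$$
By (11), the incoming traces of $f$ and $Sf_0$ differ by at most $C_T(\delta_*[f_0]+\beta)w^{-1}$. By (9), the source term in (8) for $f$ obeys the same bound.

Apply this on each interval $[kT,(k+1)T]\subset[0,t_*]$, and put $a_k=[f(kT)]$. Since $E\le1$, (8) and (16) give
$$|f((k+1)T)|\le S_0(T)|f(kT)|+\rho_k,\qquad\|\rho_k\|_{1/5}\le\eta a_k+C_T\beta,$$
where $\eta=\eta_T+C_T\delta_*$. Iterating this pointwise inequality and using (15),
$$a_k\le C_*(1+k)^{-6/5}\|f_0\|_{1/5}+C_*\sum_{i<k}(k-i)^{-6/5}(\eta a_i+C_T\beta),$$
with $C_*$ independent of $T$.

We have
$$\sum_{i<k}(k-i)^{-6/5}\le C,\qquad \sum_{i<k}(k-i)^{-6/5}(1+i)^{-6/5}\le C(1+k)^{-6/5}.$$
Choose $T$ large and then $\delta_*$ small, so that $CC_*\eta\le\frac12$. Induction gives
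$$a_k\le2C_*(1+k)^{-6/5}\|f_0\|_{1/5}+C\beta.$$
The first bound in (17) covers intermediate times. ∎

**The collisionless steady state.** Take $0\le\varphi\in X$ of unit mass. Apply Proposition 10, with $\lambda=g=0$, to the datum $S(s)\varphi-\varphi$. With Lemma 9, this shows that $S(t)\varphi$ is Cauchy for $[\cdot]$ as $t\to\infty$.

Its limit $G\ge0$ lies in $X$, has unit mass, and satisfies $S(t)G=G$. Proposition 10 shows that it is unique. By Lemma 8, $G\ge c$ on $\Omega\times\{1\le|v|\le2\}$, so
$$\nu(G)\ge\nu_*>0\quad\text{on }\Omega\times\mathbb R^3. \tag{18}$$
Subtracting a multiple of $G$, we also get, for every $f_0\in X$,
$$[S(t)f_0]\le C(1+t)^{-6/5}\|f_0\|+C\|f_0\|_{L^1}. \tag{19}$$

## 6. Large amplitudes become small

**Proposition 11.** *Let $0\le F_s\in X$ be a steady state, possibly zero, and put $\lambda_0=\inf_{\Omega\times\mathbb R^3}\nu(F_s)$. For every $A$ there is $M$ such that, for every $T\ge1$, there is $\varepsilon>0$ with the following property. If $F_0\ge0$, $\|F_0\|\le A$ and $\|F_0-F_s\|_{L^1}\le\varepsilon$, then the solution exists on $[0,T]$, satisfies $\|F(t)\|\le M$ there, and*
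$$w|F(T)-F_s|\le M\big(T^{-1/5}+e^{-\lambda_0T/2}\,\mathbf 1_{|v|\le2D/T}\big). \tag{20}$$

*Proof.* First, $\langle v\rangle F_s\in X$. Indeed, for $|v|\ge1$ we have $\tau\le D$, and (8), (11) and (5) give $F_s\le Ce^{-\theta_2|v|^2}+C\langle v\rangle^{-1}w^{-1}$.

Suppose that $\|F\|\le M'$ on an interval $[0,t_*]\subset[0,T]$. Below, $C_A$ denotes constants independent of $M'$ and $T$, while $C'$ may depend on them. The symbol $o(1)$ denotes quantities that tend to zero with $\varepsilon$, for fixed $A,M',T$, uniformly in $t_*$ and $F_0$.

The function $f=F-F_s$ solves (7) with $\lambda=\nu(F)$, $h=0$ and
$$|g|\le\bar g:=Q^+(|f|,|f|+2F_s)+F_s\,\nu(|f|).$$

*Step 1: smallness in $L^1$.* For $N\ge1$,
$$\|\bar g\|_{L^1}\le C'\|\langle v\rangle f\|_{L^1}\le C'\big(N\|f\|_{L^1}+e^{-\theta N^2/2}\big).$$
By (10) and Gronwall's lemma, $\|f(t)\|_{L^1}\le e^{C'N}(\varepsilon+C'e^{-\theta N^2/2})$. Choosing first $N$ and then $\varepsilon$ shows that $\|f(t)\|_{L^1}=o(1)$.

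By (5) and (6), the function $q=\sup_vw\bar g$ then satisfies $q\le C'$ and $\|q(t)\|_{L^1}=o(1)$.

*Step 2: the collided part has small averages.* By Lemma 5, $|f|\le f^0+f^1$. Here $f^0=S(t)|f_0|$, and $f^1$ solves free transport with zero datum and source $\bar g$. By Lemma 9 and (19),
$$\|f^0(t)\|\le C_A,\qquad[f^0(t)]\le C_A(1+t)^{-6/5}+o(1).$$
By Lemma 5 and (10), $\|f^1\|\le C'$ and $\|f^1\|_{L^1}=o(1)$. Lemma 7 shows that the quantities $j$ and $\varrho$ of $f^1$ are $o(1)$.

Insert $|f|\le f^0+f^1$ in $\bar g$. Estimate every term containing $f^1$ by (6), and the others by (5). With $j$ now the flux of $f$, this gives
$$j(t)+w\bar g+\langle v\rangle^{-1}\nu(|f|)\le C_A(1+t)^{-6/5}+o(1). \tag{21}$$

*Step 3: closing the estimate.* We have $\nu(F)\ge\lambda_0-\nu(|f|)$. For small $\varepsilon$, (9) and (21) give $E(s)\le C_Ae^{-\lambda_0(t-s)}$. Since $(1+t)^{-6/5}$ is integrable, (8) and (21) also give $\|F(t)\|\le C_A$.

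Fix $M\ge A$ at least as large as this last constant, and put $M'=C_1M$. If $\|F\|\le M$ on $[0,t]$, Lemma 6 extends $F$ by a fixed time with $\|F\|\le M'$. The estimate just proved restores the bound $M$. After finitely many steps we reach $T$.

Finally, consider (8) at $t=T$. By (21), the contributions from times $s\ge T/2$ are at most $(C_AT^{-1/5}+o(1))w^{-1}$. Contributions from earlier times occur only if $\tau>T/2$, and hence $|v|\le2D/T$. They are at most $C_Ae^{-\lambda_0T/2}w^{-1}$. Decreasing $\varepsilon$ and enlarging $M$ gives (20). ∎

## 7. Proof of Theorem 1

We choose small constants in the order $\varepsilon_1,\varepsilon_0,m_0$. In Steps 1–3, the datum $0\le F_0\in X$ has mass $m\in(0,m_0]$ and satisfies $\varepsilon:=\|F_0\|_{1/5}\le\varepsilon_0$. Note that $m\le C\varepsilon$.

*Step 1: global existence.* The function $f=F-mG$ has zero mass. It solves (7) with $\lambda=\nu(F)$, $h=0$ and
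$$g=Q^+(f,F+mG)-m\,\nu(f)G+m^2Q(G,G).$$
While $[F]\le\varepsilon_1$, (5) gives $\lambda\le C\varepsilon_1\langle v\rangle$ and $\|g/\langle v\rangle\|\le C\varepsilon_1[f]+Cm^2$. For small $\varepsilon_1$, Proposition 10 yields
$$[f(t)]\le C\varepsilon(1+t)^{-6/5}+Cm^2. \tag{22}$$
In particular $[F(t)]\le C_2\varepsilon$. Choose $\varepsilon_0$ so that $C_1C_2\varepsilon_0\le\varepsilon_1$ and so that Lemma 6 gives existence time $1$ whenever $[F]\le C_2\varepsilon_0$. Alternating Lemma 6 and (22) shows that $F$ is global and that (22) holds for all $t$.

*Step 2: damping of slow particles.* By (18) and (5), $\nu(F)\ge m\nu_*-C\langle v\rangle[f]$. By (9) and (22), along any flight,
$$\int_s^t\nu(F)\ge m\nu_*(t-s)-C\varepsilon-Cm^2(t-s+D).$$
For small $m_0$ we get $E(s)\le Ce^{-\kappa(t-s)}$, with $\kappa=m\nu_*/2$.

Suppose $\varphi$ solves (7) with $\lambda=\nu(F)$, $h=0$ and a source $g$, and that $[\varphi(s)]+\|g(s)/\langle v\rangle\|\le\psi(s)$. Then (8), (9) and (11) give
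$$\|\varphi(t)\|\le C\Big(e^{-\kappa t}\|\varphi(0)\|+\sup_{s\le t}e^{-\kappa(t-s)}\psi(s)+\int_0^te^{-\kappa(t-s)}\psi(s)\,ds\Big). \tag{23}$$
The same holds from any initial time. Apply this to $f$. Since $m^2/\kappa\le Cm$, we obtain
$$\sup_{t\ge0}\|F(t)\|\le C\|F_0\|. \tag{24}$$

*Step 3: contraction.* Let $\tilde F$ be a global solution of the same mass with $\sup_t\|\tilde F\|\le\varepsilon_1$. The difference $d=F-\tilde F$ has zero mass and solves (7) with $\lambda=\nu(F)$, $h=0$ and
$$g=Q^+(d,F+\tilde F)-\nu(d)\tilde F,\qquad\|g/\langle v\rangle\|\le C\varepsilon_1[d].$$
For every $t_0\ge0$, Proposition 10 gives
$$[d(t_0+t)]\le C(1+t)^{-6/5}\|d(t_0)\|_{1/5}. \tag{25}$$
Insert this in (23) and split at $s=t/2$:
$$\|d(t_0+t)\|\le C\big(e^{-\kappa t/2}+(1+t)^{-1/5}\big)\|d(t_0)\|.$$
Take $t=L/m$, where $L$ is large and independent of $m\le1$. The factor is then at most $\frac12$. Iteration gives
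$$\|d(t)\|\le Ce^{-cmt}\|d(0)\|. \tag{26}$$

*Step 4: the steady state.* Take $F_0=mG$, which is admissible for small $m_0$. By (24), $\|F(t)\|\le Cm\le\varepsilon_1$. So (26) applies with $\tilde F=F(\cdot+s)$, and $F(t)$ is Cauchy in $X$.

Its limit $F_m\ge0$ has mass $m$ and satisfies $\|F_m\|\le Cm$. Passing to the limit in (8) for the time translates shows that $F_m$ is a steady state. By (22), $[F_m-mG]\le Cm^2$.

By (11), the incoming traces of $F_m$ and $mG$ differ by at most $Cm^2w^{-1}$. Also $w|Q(F_m,F_m)|\le Cm^2\langle v\rangle$. Integrating along one flight, with $\tau\le D/|v|$, proves (b).

*Step 5: proof of (a).* If $\|F_0\|\le\varepsilon_0$, apply (26) with $\tilde F=F_m$.

Suppose instead that $\varepsilon_0<\|F_0\|\le A$. Apply Proposition 11 with $F_s=0$, so that $\|F_0-F_s\|_{L^1}=m$. By (20), $\|F(T)\|_{1/5}\le CMT^{-1/5}$. Choose $T$ to make this at most $\varepsilon_0$, and then choose $m_A$. Steps 1–3 apply from time $T$ and give
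$$\|F(t)-F_m\|\le C_Ae^{-cmt}\qquad(t\ge0).$$
For small $m_0$ we have $\|F_0-F_m\|\ge\varepsilon_0/2$, and (a) follows.

*Step 6: proof of (c).* Take
$$F_0=(1-\beta)F_m+m\mathbf 1_{|v|\le\ell},\qquad\beta=\tfrac43\pi\ell^3|\Omega|,$$
and put $d=F-F_m$. This datum has mass $m$. As $\ell\to0$, we have $\|d(0)\|\to m$ and $\|d(0)\|_{1/5}\to0$. By (25), $\sup_t[d(t)]\to0$. By (24), $\nu(F)\le Cm$ for $|v|\le1$.

Fix $t$ and $x\in\Omega$. For small $\ell$ and $|v|\le\ell$ we have $\tau>t$, so (8) gives $d(t,x,v)\ge me^{-Cmt}-o(1)$. This proves (c). ∎

## 8. Proof of Theorem 2

Let $r_0$ and $\mathcal R_0$ correspond to the wall $\Theta\equiv\Theta_0$, $U\equiv0$. Formula (3) gives the reciprocity relation
$$r_0(x,v,u)\mu(u)=r_0(x,-u,-v)\mu(v).$$
With (W1), this gives $\mathcal R_0\mu=\mu$, including at grazing velocities by continuity. Put
$$\nu_0=m\nu(\mu),\qquad Kf=2mQ^+(f,\mu)-m\mu\,\nu(f),\qquad\mathcal L=\nu_0-K.$$
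We have $\nu_0\ge\lambda_0$ for some $\lambda_0>0$.

Since $\langle v\rangle\mu\in X$, the operator $K$ is bounded on $X$. By iterating Lemma 5 on short intervals, the problem
$$\partial_tf+v\cdot\nabla_xf+\mathcal Lf=g,\qquad f_-=\mathcal R_0f+h$$
is well posed in $X$. Let $Z(t)$ be its semigroup for $g=h=0$. It conserves mass, and
$$\sup_{[0,T]}\|f-Z(\cdot)f_0\|\le C_T\sup_{[0,T]}\big(\|g/\langle v\rangle\|+\|h\|\big). \tag{27}$$

Let $H=L^2(\mu^{-1}dx\,dv)$. Since $\theta\ge1/(4\Theta_0)$, we have $\|f\|_{L^1}\le C\|f\|_H\le C\|f\|$. We use two classical results.

- *Spectral gap* (see [19]). The operator $\mathcal L$ is self-adjoint on $H$, and $\langle\mathcal Lf,f\rangle_H\ge c\|f-\Pi f\|_H^2$. Here $\Pi$ is the orthogonal projection in $v$ onto the null space $\operatorname{span}\{\mu,v\mu,|v|^2\mu\}$.
- *Velocity averaging* [12]. If $f$ and $(\partial_t+v\cdot\nabla_x)f$ are bounded in $L^2(\mathbb R^7)$ and $\psi\in C_c^\infty$, then $\int f\psi(v)\,dv$ is bounded in $H^{1/2}(\mathbb R^4)$.

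**Proposition 12.** *The operators $Z(t)$ are uniformly bounded on $X$. Moreover, $\|Z(t)f_0\|\to0$ uniformly over $f_0$ with zero mass and $\|f_0\|\le1$.*

*Proof.* Let $f=Z(t)f_0$.

*Step 1: energy identity.* On the boundary put $\phi=f/\mu$. Consider the measure
$$d\pi=r_0(x,v,u)\,\mu(u)\,|n\cdot u|\,|n\cdot v|\,du\,dv\,dS(x),\qquad n\cdot u>0>n\cdot v.$$
By (W1) and $\mathcal R_0\mu=\mu$, its two velocity marginals have densities $\mu(u)|n\cdot u|$ and $\mu(v)|n\cdot v|$. The boundary condition gives $\int\phi(u)\phi(v)\,d\pi=\int\phi(v)^2\,d\pi$. Green's formula for $f^2/\mu$ therefore reads
$$\|f(t)\|_H^2+\int_0^t\mathcal D\,ds=\|f_0\|_H^2,\qquad\mathcal D=2\langle\mathcal Lf,f\rangle_H+\int\big(\phi(u)-\phi(v)\big)^2d\pi. \tag{28}$$

*Step 2: from $L^1$ to $X$.* Call a quantity $\psi(t)$ *controlled* if, for every $\eta>0$, there is $L$, independent of $t$ and $f_0$, such that
$$\psi(t)\le\eta\sup_{s\le t}\|f(s)\|+L\Big(\frac{\|f_0\|}{1+t}+\sup_{(t-L)_+\le s\le t}\|f(s)\|_{L^1}\Big).$$
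By (5) and (6), the function $q=\sup_vw|Kf|$ satisfies
$$q\le C\|f\|,\qquad q\le\eta\|f\|+C_\eta\int|f|\,dv.$$
Integrate the second bound in $x$ and apply Lemma 7 with $\lambda=\nu_0$. This shows that $j$ and $\varrho$ are controlled. The second bound then shows that $\sup_\Omega q$ is controlled.

By (8),
$$\|f(t)\|\le e^{-\lambda_0t}\|f_0\|+C\sup_{s\le t}e^{-\lambda_0(t-s)/2}\big(j(s)+\sup_\Omega q(s)\big).$$
Splitting at a large value of $t-s$ shows that $\|f(t)\|$ is controlled.

By (28), $\|f(t)\|_{L^1}\le C\|f_0\|$. Taking $\eta=\frac12$ gives uniform boundedness. It now suffices to prove that $\|f(t)\|_H\to0$ uniformly for zero-mass data in the unit ball.

*Step 3: compactness.* Suppose this fails. By (28), we can select unit time intervals on which the dissipation tends to zero. After translation in time, we get zero-mass solutions $f_k$ on $[0,1]$ with
$$\|f_k(t)\|\le C,\qquad\|f_k(t)\|_H\ge\varepsilon>0,\qquad\int_0^1\mathcal D\,dt\to0.$$
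The spectral gap gives $f_k-\Pi f_k\to0$ in $L^2(0,1;H)$.

Apply velocity averaging after an interior cutoff in $(t,x)$. The bound in $X$ controls large velocities and the region removed by the cutoff. So $\Pi f_k$ is relatively compact in $L^2(0,1;H)$. Along a subsequence,
$$f_k\to p\mu\ne0,\qquad p=p_0(t,x)+p_1(t,x)\cdot v+p_2(t,x)|v|^2,$$
and $\mathcal Lf_k\to0$ in distributions.

The traces of $f_k$ are bounded, so a further subsequence converges weak-∗. Since the boundary part of $\mathcal D$ tends to zero and $r_0>0$, the limit has the form $\zeta(t,x)\mu(v)$ for both incoming and outgoing velocities.

Extend $p$ by zero outside $\Omega$. Passing to the limit in Green's formula gives
$$(\partial_t+v\cdot\nabla_x)p=-\zeta\,(n\cdot v)\,dS\qquad\text{in }\mathcal D'\big((0,1)\times\mathbb R^3\times\mathbb R^3\big).$$
The right side is linear in $v$. We compare powers of $v$.

- The cubic terms give $\nabla p_2=0$ on $\mathbb R^3$, so $p_2=0$.
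- The quadratic terms then say that the symmetric gradient of $p_1$ vanishes on $\mathbb R^3$. So $p_1$ is affine in $x$. It has compact support, and hence $p_1=0$.
- The remaining terms show that $p_0$ is constant on $(0,1)\times\Omega$. Zero mass gives $p_0=0$.

This contradicts $p\ne0$. ∎

Fix $T$ such that $\|Z(T)f_0\|\le\frac14\|f_0\|$ for all $f_0$ of zero mass.

**The perturbed wall.** Since $|I_0'|\le I_0$, the derivatives of $r$ in $\Theta$ and $U$ are bounded by $C(1+|u|^2+|v|^2)\,r$. For small $\delta$, (W2) holds uniformly along the segment from $(\Theta_0,0)$ to $(\Theta,U)$. Moving $\theta_1$ and $\theta_2$ closer to $\theta$ absorbs the polynomial factor. Hence
$$\|(\mathcal R-\mathcal R_0)\varphi\|\le C\delta\|\varphi\|. \tag{29}$$
The constants in Lemma 6 are also uniform for small $\delta$.

**An invariant ball.** Let $F$ solve (1)–(2) with mass $m$, and put $f=F-m\mu$. Then $f_-=\mathcal R_0f+h$, with $h=(\mathcal R-\mathcal R_0)F$, and
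$$\partial_tf+v\cdot\nabla_xf+\nu(F)f=Q^+(f,F+m\mu)-m\mu\,\nu(f).$$
If $\|f_0\|\le1$, Lemma 6 bounds $\|F\|$ on a fixed time interval. There the right side has norm at most $C\|f\|$, and $\|h\|\le C\delta$. Lemma 5 gives $\|f\|\le C(\|f_0\|+\delta)$ on a fixed shorter interval.

Repeat this finitely many times. If $\|f_0\|+\delta$ is small, the solution exists on $[0,T]$, and
$$\sup_{[0,T]}\|f\|\le C_2(\|f_0\|+\delta).$$
Now use (27) with $g=Q(f,f)$:
$$\|f(T)\|\le\tfrac14\|f_0\|+C_3(\|f_0\|^2+\delta). \tag{30}$$
Choose $\varepsilon$ small with $C_3\varepsilon\le\frac14$. Then choose $\delta_0\le\varepsilon$ with $C_3\delta_0\le\varepsilon/4$. The condition $\|f\|\le\varepsilon$ is preserved at multiples of $T$. So solutions with $\|f_0\|\le\varepsilon$ are global and stay within $2C_2\varepsilon$ of $m\mu$.

**Contraction.** Let $F$ and $\tilde F$ be solutions of mass $m$ that stay within $2C_2\varepsilon$ of $m\mu$. Their difference $d$ solves the linearized problem with
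$$\|g/\langle v\rangle\|+\|h\|\le C\varepsilon\|d\|,$$
by (5) and (29). If $\varepsilon$ was chosen small enough, (27) gives $\sup_{[0,T]}\|d\|\le C\|d(0)\|$ and $\|d(T)\|\le\frac12\|d(0)\|$. Thus
$$\|d(t)\|\le Ce^{-ct}\|d(0)\|.$$

Take $F_0=m\mu$ and $\tilde F=F(\cdot+s)$. As in Section 7, $F(t)$ converges to a steady state $F_m\ge0$ of mass $m$. By (30),
$$\|F_m-m\mu\|\le2C_3\delta\le\varepsilon/2.$$
Taking $\tilde F=F_m$ now proves the theorem for all data with $\|F_0-F_m\|\le\varepsilon/2$.

**Large amplitudes.** For small $\delta_0$ we have $F_m\ge m\mu/2$ on $\{|v|\le1\}$, so $\inf\nu(F_m)>0$. Apply Proposition 11 with $F_s=F_m$. Choose a time $T_A$ at which the right side of (20) is at most $\varepsilon/2$, and then choose $\varepsilon_A$. The solution exists up to $T_A$ and satisfies $\|F(T_A)-F_m\|\le\varepsilon/2$.

The small-data result applies from that time and gives $\|F(t)-F_m\|\le C_Ae^{-ct}$. This is the required estimate in the remaining case $\|F_0-F_m\|>\varepsilon/2$. ∎
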